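\documentclass[12pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}
\DeclareMathOperator{\Aut}{Aut}

\title{Reconstructing trees by counting branches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $\ell$-deck of a graph lists its $\ell$-vertex induced subgraphs, up to isomorphism and with multiplicity. Groenland, Johnston, Scott and Tan proved that an $n$-vertex tree is determined by its $(n-r)$-deck for $r$ up to about $n/9$, and Kostochka, Nahvi, West and Zirlin reached about $n/6$ by a long case analysis. We give a short, self-contained proof for all $r\le (n-8\sqrt n-14)/6$, which contains the first of these results for every $n$. The proof counts branches, using inclusion--exclusion when the tree has few leaves and interpolation when it has many. A variation extends the range to $r\le n/4-O(n^{3/4})$.
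\end{abstract}

\section{Introduction}

We consider finite simple graphs, and write $|G|$ for the number of vertices of $G$. Each set of $\ell$ vertices of $G$ induces a subgraph, whose isomorphism class is called a \emph{card}, and these cards form a multiset $\mathcal D_\ell(G)$ called the \emph{$\ell$-deck}. The graph $G$ is \emph{reconstructible} from its $\ell$-deck if $\mathcal D_\ell(H)=\mathcal D_\ell(G)$ forces $H\cong G$, where $H$ ranges over all graphs.

Trees on $n$ vertices were reconstructed from the $(n-1)$-deck by Kelly~\cite{Kelly} for $n\ge3$, and from the $(n-2)$-deck by Giles~\cite{Giles} for $n\ge 6$. N\'ydl~\cite{Nydl} conjectured that cards with $\lfloor n/2\rfloor+1$ vertices already distinguish any two trees on $n\ge4$ vertices. Groenland, Johnston, Scott and Tan found an exception at $n=13$, but they also gave the first proof that a linear number of vertices may be deleted.

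\begin{theorem}[Groenland, Johnston, Scott and Tan~\cite{GJST}]\label{thm:GJST}
If $r<\frac n9-\frac49\sqrt{8n+5}-1$, then every tree on $n$ vertices is reconstructible from its $(n-r)$-deck.
\end{theorem}

Their proof is divided according to the diameter. When it is large, they glue together two halves of the tree, and an iterated construction of disjoint paths shows that the halves can be counted. When it is small, they use a counting theorem for maximal subgraphs, together with a parity reduction, a separate treatment of branches that are paths, and a centre that moves step by step into a heavy branch. Kostochka, Nahvi, West and Zirlin~\cite{KNWZ} later showed that $n\ge 6r+11$ suffices, which to our knowledge is the best previous bound. They also divide by diameter, and then into many subcases according to the spiders and special cards that occur. For caterpillars more is known: Hunter~\cite{Hunter} showed that cards of order $n/2+O(1)$ suffice, and Kostochka, Qu, Ritter and West~\cite{KQRW} obtained N\'ydl's bound for large $n$.

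Our purpose is to give a short proof of Theorem~\ref{thm:GJST}, in the following stronger form.

\begin{theorem}\label{thm:main}
If $n\ge 6r+8\sqrt n+14$, then every tree on $n$ vertices is reconstructible from its $(n-r)$-deck.
\end{theorem}

This contains Theorem~\ref{thm:GJST} for every $n$ and $r\ge0$. Indeed, the hypothesis there gives $n>9r+11\sqrt n+9$, so $n>9$ and hence $11\sqrt n+9>8\sqrt n+14$.

The simplification comes from dividing trees by their number of leaves instead of their diameter. In both cases we pick one vertex and show that, for each branch at that vertex, the deck determines how often that branch occurs in the tree. If there are few leaves, then every subtree has few neighbours, and inclusion--exclusion gives the count at once. If there are many leaves, then any subtree with few leaves fits on a card, however long its paths may be. This leaves room to locate the centre and to measure the order of a branch by polynomial interpolation.

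Several ingredients come from earlier work. Our inclusion--exclusion count is a form of the extension-counting lemma of~\cite{GJST}, a relative of the counting theorem of Greenwell and Hemminger~\cite{GH}. It is applied in~\cite{GJST}, as it is here, to branches and to small components. The device of locating the centre with a longest path, and then dividing by the number of longest paths, is also taken from~\cite{GJST}. Recovering branches in decreasing order of size resembles the exclusion argument of~\cite{KNWZ}, and moments of vertex degrees were used by Taylor~\cite{Taylor} and in~\cite{GJST,Hunter}. The new steps are the division by leaves and the interpolation on the orders of branches.

With a different measure of size in place of the number of leaves, the same lemmas improve on~\cite{KNWZ} for large $n$.

\begin{theorem}\label{thm:quarter}
There is a constant $C$ such that every tree on $n$ vertices is reconstructible from its $(n-r)$-deck whenever $r\le n/4-Cn^{3/4}$.
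\end{theorem}

Section~\ref{sec:prelim} recalls Kelly's Lemma and reduces the problem to counting branches. Theorem~\ref{thm:main} is proved in Section~\ref{sec:trees}. Theorem~\ref{thm:quarter}, which is not needed for the main result, is proved in Section~\ref{sec:quarter}, and Section~\ref{sec:end} poses an open problem.

\section{Preliminaries}\label{sec:prelim}

From now on, $T$ is a tree with $n$ vertices and $L$ leaves, $\ell=n-r$ satisfies $2\le\ell\le n$, and $G$ is a graph with $\mathcal D_\ell(G)=\mathcal D_\ell(T)$. Counting the cards shows that $|G|=n$. Our aim is to prove that $G\cong T$.

\subsection{Kelly's Lemma}

We use Kelly's Lemma~\cite{Kelly} in a weighted form.

\begin{lemma}\label{lem:Kelly}
For any real function $w$ on isomorphism classes of graphs, the sum
\[
\sum_{X\subseteq V(H),\ |X|\le \ell} w(H[X])
\]
takes the same value for $H=G$ as for $H=T$.
\end{lemma}

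\begin{proof}
Each $X$ lies in $\binom{n-|X|}{\ell-|X|}$ sets of $\ell$ vertices, so the sum equals
\[
\sum_{C\in\mathcal D_\ell(H)}\ \sum_{X\subseteq V(C)}\binom{n-|X|}{\ell-|X|}^{-1}w(C[X]).\qedhere
\]
\end{proof}

\subsection{Leaves and branches}

A \emph{leaf} is a vertex of degree at most one. The \emph{span} of a set of vertices in a tree is the smallest subtree containing it. If $uv$ is an edge of a tree $H$, then the component of $H-uv$ containing $u$, rooted at $u$, is a \emph{branch} of $H$ \emph{at} $v$. For a rooted tree $A$, let $b(A,H)$ be the number of branches of $H$, at all vertices, that are isomorphic to $A$ as rooted trees. We need three standard facts about a tree $H$.

\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} If $H$ has $m$ leaves, then any subtree $S$ has at most $m$ leaves and at most $m$ neighbours outside $S$. (Growing $S$ one vertex at a time never lowers the number of leaves, and each component of $H-S$ contains a leaf of $H$ and just one neighbour of $S$.)
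\item\label{T2} For every $W\subseteq V(H)$ there is a vertex $c$ such that each branch at $c$ contains at most half of $W$. (Minimise the sum of the distances from $c$ to the vertices of $W$.)
\item\label{T3} All longest paths in $H$ have the same midpoint, called the \emph{centre}. It is a vertex or the middle of an edge.
\end{enumerate}

The next lemma shows that it is enough to count the branches found at a single vertex, which we may choose freely.

\begin{lemma}\label{lem:assemble}
Suppose that $G$ is a tree, and let $c\in V(T)$. If $b(A,G)=b(A,T)$ for every branch $A$ of $T$ at $c$, then $G\cong T$.
\end{lemma}

\begin{proof}
Any two branches of a tree are nested, are disjoint, or together cover all its vertices. Also, the branches contained in a branch $B$ are those formed by a vertex of $B$ and its descendants, so they are determined by the rooted tree $B$.

Let $A_1,\dots,A_d$ be the branches at $c$, with $|A_1|\ge\dots\ge|A_d|$. We choose disjoint branches $B_i\cong A_i$ of $G$ in turn. The branches $B_1,\dots,B_{i-1}$ contain as many branches isomorphic to $A_i$ as $A_1,\dots,A_{i-1}$ do. This count omits $A_i$ itself, so it is less than $b(A_i,T)=b(A_i,G)$. Thus $G$ has a branch $B_i\cong A_i$ contained in no earlier $B_j$. As $|B_i|\le|B_j|$ and $|B_i|+|B_j|<n$, it is disjoint from each of them.

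The branches $B_1,\dots,B_d$ cover all of $G$ except one vertex $c'$. Exactly one edge leaves each $B_i$, and it does so at the root. This edge cannot end in another $B_j$, since then no edge would leave $B_i\cup B_j$. So every root is joined to $c'$, and $G\cong T$.
\end{proof}

\section{Reconstructing trees}\label{sec:trees}

We state three lemmas, deduce Theorem~\ref{thm:main}, and then prove the lemmas in the subsections below. The first deals with recognition. A bound of this size appears in~\cite{GJST}, and the sharp one is due to Kostochka, Nahvi, West and Zirlin~\cite{KNWZacyclic}, but we will not need to quote either.

\begin{lemma}\label{lem:recog}
If $n\ge3r+2$, then $G$ is a tree.
\end{lemma}

The other two lemmas count branches. For a rooted tree $A$, let $A^+$ be the tree obtained by joining one new vertex to the root. A \emph{copy} of a graph is an induced subgraph isomorphic to it, and $N[S]$ denotes the subgraph induced by $S$ and its neighbours.

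\begin{lemma}\label{lem:few}
Suppose that $G$ is a tree, and let $A$ be a branch of $T$. If $|N[S]|<\ell$ for every copy $S$ of $A^+$ in $T$, then $b(A,G)=b(A,T)$.
\end{lemma}

Call a subtree an \emph{$A$-span} if it is the span of a copy of $A^+$ and fewer than $2\sqrt n+2$ further vertices.

\begin{lemma}\label{lem:many}
Suppose that $G$ is a tree, and let $A$ be a branch of $T$. If all paths and all $A$-spans in $T$ and in $G$ have fewer than $\ell$ vertices, then $b(A,G)=b(A,T)$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:recog}, $G$ is a tree. By Lemma~\ref{lem:assemble}, it suffices to find a vertex $c$ of $T$ such that Lemma~\ref{lem:few} or Lemma~\ref{lem:many} applies to every branch $A$ at $c$.

\smallskip\noindent\emph{Few leaves: $L<n/2-r-1$.}
Use \ref{T2} to choose $c$ so that each $A$ has at most $n/2$ vertices. By \ref{T1}, every copy $S$ of $A^+$ in $T$ satisfies $|N[S]|\le n/2+1+L<\ell$, so Lemma~\ref{lem:few} applies.

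\smallskip\noindent\emph{Many leaves: $L\ge n/2-r-1$.}
The hypothesis on $n$ gives $L\ge2r+4\sqrt n+6$. Use \ref{T2} to choose $c$ so that each $A$ contains at most $L/2$ leaves of $T$. Then $A^+$ has at most $L/2+1$ leaves, so every $A$-span has fewer than
\[
L/2+2\sqrt n+3\le L-r
\]
leaves, as does every path. On the other hand, a connected card arises by deleting $r$ vertices from $T$, and so has at least $L-r$ leaves. A subtree of $T$ or $G$ with at least $\ell$ vertices contains a connected card, so by \ref{T1} it too has at least $L-r$ leaves. Hence Lemma~\ref{lem:many} applies.
\end{proof}

\subsection{Counting by inclusion--exclusion}

An \emph{embedding} of $F$ in $H$ is an isomorphism $\varphi$ from $F$ to an induced subgraph of $H$. It is \emph{closed on} a set $W\subseteq V(F)$ if no vertex of $\varphi(W)$ has a neighbour outside $\varphi(F)$. In the following lemma, $G$ need not be a tree.

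\begin{lemma}\label{lem:IE}
Let $F$ be a tree with $|F|<\ell$, and let $W\subseteq V(F)$. If $|N[S]|<\ell$ for every copy $S$ of $F$ in $T$, then $G$ and $T$ admit equally many embeddings of $F$ that are closed on $W$.
\end{lemma}

\begin{proof}
Let $H\in\{G,T\}$. For an embedding $\varphi$ of $F$ in $H$, let $N_\varphi$ be the set of vertices outside $\varphi(F)$ with a neighbour in $\varphi(W)$. The number of embeddings with $N_\varphi=\emptyset$ is
\[
\sum_\varphi\ \sum_{U\subseteq N_\varphi}(-1)^{|U|}.
\]
Group the terms by the set $X=\varphi(V(F))\cup U$. The total contribution of $X$ depends only on the isomorphism class of $H[X]$, so by Lemma~\ref{lem:Kelly} it suffices to check that every term has $|X|<\ell$. In $T$, this follows from the hypothesis. If it failed in $G$, we could shrink $U$ until $|X|=\ell$. Then $G[X]$ would be a card consisting of a copy of $F$ and some of its neighbours, and $T$ has no such card.
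\end{proof}

Now let $\varphi$ be an embedding of $A^+$ in a tree $H$. Deleting the image of the new edge of $A^+$ leaves a branch $B_\varphi$ that contains $\varphi(A)$. We have $B_\varphi=\varphi(A)$ exactly when $|B_\varphi|=|A|$, and therefore
\begin{equation}\label{eq:branch}
|\Aut(A)|\,b(A,H)=\bigl|\{\varphi:|B_\varphi|=|A|\}\bigr|,
\end{equation}
where $\Aut(A)$ is the group of root-preserving automorphisms of $A$.

\begin{proof}[Proof of Lemma~\ref{lem:few}]
The embeddings counted in \eqref{eq:branch} are those that are closed on $V(A)$. Since $T$ contains a copy of $A^+$, we have $|A^+|<\ell$, and we may apply Lemma~\ref{lem:IE} with $F=A^+$ and $W=V(A)$.
\end{proof}

\subsection{Recognising trees}

\begin{proof}[Proof of Lemma~\ref{lem:recog}]
By Lemma~\ref{lem:Kelly}, $G$ has $n-1$ edges. So if $G$ is not a tree, it is disconnected and contains a cycle. A shortest cycle $Z$ is induced, and $|Z|>\ell$ because every card is a forest. Hence some card is a path, which gives $L\le r+2$.

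Let $F$ be a component of $G$ not containing $Z$. It has at most $r-1$ vertices, so it lies on a card and is a tree. By \ref{T1}, every copy $S$ of $F$ in $T$ satisfies $|N[S]|\le|F|+L\le2r+1<\ell$. Lemma~\ref{lem:IE} with $W=V(F)$ now shows that $T$ also has a component isomorphic to $F$, which is impossible as $T$ is connected.
\end{proof}

\subsection{Counting by interpolation}

We would like to replace the condition $|B_\varphi|=|A|$ in \eqref{eq:branch} by a polynomial of low degree in $|B_\varphi|$, since $|B_\varphi|^k$ just counts $k$-tuples of vertices of $B_\varphi$. This is possible once we fix the position of the branch relative to the centre, because then only a few different orders can occur.

\begin{proof}[Proof of Lemma~\ref{lem:many}]
All paths in $T$ and $G$ have fewer than $\ell$ vertices. By Lemma~\ref{lem:Kelly}, the two trees therefore have the same diameter $D$ and the same number $p>0$ of paths of length $D$.

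In a tree with centre $z$, define the \emph{level} of the branch at $v$ with root $u$ to be the ordered pair of distances $(d(z,u),d(z,v))$. If $d(z,u)\ge d(z,v)$, then the branch consists of the vertices whose path to $z$ passes through $u$, so the branches of this level are pairwise disjoint. If $d(z,u)<d(z,v)$, then the same holds for their complements.

For a level $\tau$, let $M_\tau$ be the set of orders of the branches of level $\tau$ in $T$ or $G$. Applying the disjointness in each of the two trees, to the branches or to their complements, gives $1+2+\dots+|M_\tau|\le2n$. Hence $|M_\tau|<2\sqrt n$. The polynomial
\[
q_\tau(x)=\prod_{m\in M_\tau\setminus\{|A|\}}\frac{x-m}{|A|-m}=\sum_{0\le k<2\sqrt n}a_{\tau,k}\,x^k
\]
equals $1$ at $|A|$ and vanishes on the rest of $M_\tau$.

Let $H\in\{G,T\}$, and write $\tau(\varphi)$ for the level of $B_\varphi$. By \eqref{eq:branch},
\begin{equation}\label{eq:interp}
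p\,|\Aut(A)|\,b(A,H)=\sum_{P,\varphi}q_{\tau(\varphi)}(|B_\varphi|)
=\sum_{P,\varphi}\ \sum_{0\le k<2\sqrt n}\ \sum_{x_1,\dots,x_k\in B_\varphi}a_{\tau(\varphi),k},
\end{equation}
where $P$ runs over the paths of length $D$ in $H$, and $\varphi$ runs over the embeddings of $A^+$ in $H$. Group the terms on the right by the vertex set $X$ of the span of $\varphi(A^+)$, the two ends of $P$, and $x_1,\dots,x_k$. Then $H[X]$ is an $A$-span, so $|X|<\ell$.

The terms belonging to $X$, and their values, can all be read from the tree $H[X]$. Indeed, $\tau(\varphi)$ is given by distances to the midpoint of $P$, by \ref{T3}, and the condition $x_i\in B_\varphi$ only specifies on which side of an edge $x_i$ lies. Since $D$ and the coefficients $a_{\tau,k}$ are the same for both trees, the total contribution of $X$ depends only on the isomorphism class of $H[X]$. By Lemma~\ref{lem:Kelly}, the value of \eqref{eq:interp} is the same for $G$ as for $T$, and so $b(A,G)=b(A,T)$.
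\end{proof}

This completes the proof of Theorem~\ref{thm:main}, and with it that of Theorem~\ref{thm:GJST}.

\section{Smaller cards}\label{sec:quarter}

To prove Theorem~\ref{thm:quarter}, we count the vertices removed in several rounds of deleting leaves. For a tree $Y$, let $Y^{(j)}$ be the (possibly empty) tree left after deleting all leaves $j$ times in succession. Its vertices are the midpoints of the paths of length $2j$ in $Y$. Put $\lambda_j(Y)=|Y|-|Y^{(j)}|$, which is the total number of leaves of $Y^{(0)},\dots,Y^{(j-1)}$.

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
We show that $G\cong T$ whenever
\begin{equation}\label{eq:j}
n\ge(4+2/j)\,r+(j+1)(8\sqrt n+12)+2
\end{equation}
for some integer $j\ge1$. The theorem follows on taking $j=\lceil n^{1/4}\rceil$. By Lemma~\ref{lem:recog}, $G$ is a tree, and we again seek a vertex $c$ such that Lemma~\ref{lem:few} or Lemma~\ref{lem:many} applies to every branch $A$ at $c$.

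Write $\Lambda=\lambda_j(T)$. If $S$ is a subtree of $Y$, then $S^{(i)}\subseteq Y^{(i)}$ for all $i$. Together with \ref{T1}, this shows that neither $|Y^{(j)}|$ nor $\lambda_j(Y)$ increases on passing to a subtree. Their sum is $|Y|$, so each drops by at most $r$ on passing from $T$ to a connected card. Thus every subtree $Y$ of $T$ or $G$ with at least $\ell$ vertices satisfies
\begin{equation}\label{eq:large}
\lambda_j(Y)\ge\Lambda-r\qquad\text{and}\qquad|Y^{(j)}|\ge n-\Lambda-r.
\end{equation}

Suppose first that $\Lambda<2r+j(8\sqrt n+12)$, so that \eqref{eq:j} gives $(1+1/j)\Lambda+2r+2<n$. By \ref{T1}, the number of leaves of $T^{(i)}$ does not increase with $i$, and hence $|T^{(j-1)}|\le n-\Lambda+\Lambda/j$. Choose $c$ so that each $A$ contains at most half of the vertices of $T^{(j-1)}$. If $S$ is a copy of $A^+$ in $T$, then the vertices of $N[S]$ outside $S$ are leaves of $N[S]$. As $S$ is isomorphic to the subtree of $T$ formed by $A$ and $c$, we obtain
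\[
|N[S]^{(j)}|\le|S^{(j-1)}|\le\tfrac12(n-\Lambda+\Lambda/j)+1<n-\Lambda-r.
\]
So $|N[S]|<\ell$ by \eqref{eq:large}, and Lemma~\ref{lem:few} applies.

Now suppose that $\Lambda\ge2r+j(8\sqrt n+12)$. Choose $c$ so that each $A$ contains at most $\Lambda/2$ vertices outside $T^{(j)}$. Every path $P$ has $\lambda_j(P)\le2j$, so adding a path to a tree raises $\lambda_j$ by at most $2j$. Let $Q$ be a longest path starting at $c$ and avoiding $A$, and let $Y$ be the subtree formed by $A$ and $Q$. A path that leaves $A$ can be rerouted along $Q$, so every vertex of $A$ in $T^{(j)}$ lies in $Y^{(j)}$. Hence $\lambda_j(A^+)\le\lambda_j(Y)\le\Lambda/2+2j$. An $A$-span is obtained from a copy of $A^+$ by adding fewer than $2\sqrt n+2$ paths. It follows that on all $A$-spans, and on all paths, $\lambda_j$ is less than
\[
\Lambda/2+j(4\sqrt n+6)\le\Lambda-r.
\]
By \eqref{eq:large}, Lemma~\ref{lem:many} applies.
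\end{proof}

\section{Conclusion}\label{sec:end}

Groenland, Johnston, Scott and Tan~\cite{GJST} asked whether cards of order $(1/2+o(1))n$ suffice for all trees, and our results leave this open. Roughly speaking, inclusion--exclusion lets us do without half of the vertices of $T^{(j)}$, while interpolation lets us do without half of the others. Using the better of the two gives $n/4$, and to reach $n/2$ in this way one would need both savings at once. By Lemma~\ref{lem:assemble} and the recognition theorem of~\cite{KNWZacyclic}, a positive answer to the following question would be enough.

\begin{problem}
Is there a function $f(n)=o(n)$ such that, for every rooted tree $A$ and every $n$-vertex tree $T$, the $\ell$-deck of $T$ determines $b(A,T)$ whenever $|A|+f(n)\le\ell\le n$?
\end{problem}

\end{document}
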